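\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\tb}{\mathbf{t}}
\newcommand{\eb}{\mathbf{e}}
\newcommand{\ub}{\mathbf{u}}
\newcommand{\vb}{\mathbf{v}}
\newcommand{\Ub}{\mathbf{U}}
\newcommand{\Rb}{\mathbf{R}}
\newcommand{\Ab}{\mathcal{A}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\grA}{\mathfrak{A}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\co}[1]{\langle #1\rangle}

\title{A short derivation of the Schur function expansion of algebro-geometric KP tau functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An elementary proof is given of the theorem of Enolski and Harnad expressing the Schur coefficients of the KP $\tau$-function of an algebraic curve through derivatives of the Riemann theta function, and as polynomials in the Kleinian $\zeta$ and $\wp$ functions. The expansion is read off from a single skew-symmetric function, with no use of Baker--Akhiezer functions, bilinear equations or Fay's identities. An observation about binary forms then shows, for all curves at once, that only the functions $\zeta_i$, $\wp_{ij}$ and $\wp_{1ij}$ are needed. Curves of genus two and cyclic trigonal curves of genus three serve as examples.
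\end{abstract}

\tableofcontents

\section{Introduction}

The theta-functional solutions of the KdV equation found by Its and Matveev \cite{IM} were extended to the KP hierarchy by Krichever \cite{Kr}. In the theory of Sato \cite{Sa} and of Segal and Wilson \cite{SW} such a solution corresponds to a point of an infinite Grassmannian, whose Pl\"ucker coordinates are the coefficients of the $\tau$-function in the basis of Schur functions. Enolski and Harnad \cite{EH} computed these coefficients in terms of Riemann's $\theta$-function and Klein's $\sigma$-function. Closely related formulae were obtained by Nakayashiki \cite{N2} and by Eilbeck, Enolski and Gibbons \cite{EEG}. Our purpose is to give a short proof of the result of \cite{EH}.

Let $X$ be a compact Riemann surface of genus $g\ge1$, with canonical cycles $\mathfrak a_i,\mathfrak b_i$, normalized holomorphic differentials $\boldsymbol\omega=(\omega_1,\dots,\omega_g)^T$, period matrix $\mathbf T$ and theta function $\theta$. Fix a point $p_\infty$ and a local parameter $\xi$ vanishing there, and put $\Ab(p)=\int_{p_\infty}^p\boldsymbol\omega$. Let $\DD$ be a non-special positive divisor of degree $g$, let $\mathbf K$ be the vector of Riemann constants, and suppose, as in \cite{EH}, that
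\begin{equation}
\theta(\eb)\neq0,\qquad \eb:=\Ab(\DD)+\mathbf K .
\end{equation}
The point of the Grassmannian attached to these data is the space $w\subset\mathbb C((\xi))$ of Laurent expansions of meromorphic functions on $X$ whose poles outside $p_\infty$ are bounded by $\DD$. Its $\tau$-function is a power series $\tau_w(\tb)$ in $\tb=(t_1,t_2,\dots)$ with $\tau_w(\mathbf 0)=1$. The definition is recalled in section 2.

Let $\Omega(p,q)$ be the fundamental bi-differential. With $\xi=\xi(p)$ and $\eta=\xi(q)$, write
\begin{equation}\label{local}
\boldsymbol\omega=-\sum_{k\ge1}\Ub_k\xi^{k-1}\dd\xi,\qquad
\Omega=\Big(\frac1{(\xi-\eta)^2}+\sum_{k,l\ge1}\mu_{kl}\,\xi^{k-1}\eta^{l-1}\Big)\dd\xi\,\dd\eta ,
\end{equation}
and define
\begin{equation}\label{tautheta}
\tau^\theta(\tb)=\frac{\theta(\eb+\sum_k\Ub_kt_k)}{\theta(\eb)}
\exp\Big(\frac12\sum_{k,l}\mu_{kl}t_kt_l\Big).
\end{equation}

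Let $1=n_1<\dots<n_g$ be the Weierstrass gaps at $p_\infty$. Choose a basis of holomorphic differentials $\ub=\grA\boldsymbol\omega$ with $u_i=-(\xi^{n_i-1}+O(\xi^{n_i}))\dd\xi$, and a symmetric $g\times g$ matrix $\varkappa$. These define
\begin{equation}\label{sigma}
\Omega^\alg(p,q)=\Omega(p,q)-\ub(p)^T\varkappa\,\ub(q),\qquad
\sigma(\vb)=C\,e^{\frac12\vb^T\varkappa\vb}\,\theta(\grA^{-1}\vb),
\end{equation}
where the constant $C\ne0$ plays no role. The Kleinian functions are
\[
\zeta_i=\partial_{v_i}\log\sigma,\qquad
\wp_{i_1\dots i_r}=-\partial_{v_{i_1}}\cdots\partial_{v_{i_r}}\log\sigma\quad(r\ge2).
\]
When $\ub$ and $\Omega^\alg$ are expanded as in \eqref{local}, their coefficients are
\begin{equation}\label{Rmu}
\Rb_k=\grA\Ub_k,\qquad \mu^\alg_{kl}=\mu_{kl}-\Rb_k^T\varkappa\Rb_l .
\end{equation}
Finally, put $\vb=\grA\eb$, $[\xi]=(\xi,\xi^2/2,\xi^3/3,\dots)$ and
\begin{equation}\label{tausigma}
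\tau^\sigma(\tb)=\frac{\sigma(\vb+\sum_k\Rb_kt_k)}{\sigma(\vb)}
\exp\Big(\frac12\sum_{k,l}\mu^\alg_{kl}t_kt_l\Big).
\end{equation}

\begin{theorem}\label{main}
\begin{enumerate}
\item[(i)] The series $\tau_w$, $\tau^\theta$ and $\tau^\sigma$ agree up to exponentials of linear forms in $\tb$. If $\tau$ is any one of them, then $\tau$ is the KP $\tau$-function of the space $\tau([\xi])\,w$, and
\begin{equation}\label{expansion}
\tau(\tb)=\sum_{\lambda=(a_1,\dots,a_r|b_1,\dots,b_r)}
(-1)^{b_1+\dots+b_r}\det\big(A_{a_ib_j}\big)_{i,j=1}^r\,s_\lambda(\tb).
\end{equation}
The sum is over all partitions, in Frobenius notation. The $A_{ab}$ are the affine coordinates of that space, and are given by
\begin{equation}\label{generating}
1+(\xi-\eta)\sum_{a,b\ge0}A_{ab}\,\xi^a\eta^b=\tau([\xi]-[\eta]).
\end{equation}
\item[(ii)] For $\tau=\tau_w$ we have $A_{a0}=0$ and, for $b\ge1$,
\begin{equation}\label{affinew}
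\sum_{a\ge0}A_{ab}\,\xi^{a+1}=-\sum_{k\ge1}\mu_{kb}\frac{\xi^k}{k}
-\nabla_{\Ub_b}\log\frac{\theta(\eb+\sum_k\Ub_k\xi^k/k)}{\theta(\eb)},
\end{equation}
where $\nabla_{\Ub_b}$ is the derivative in $\eb$ along $\Ub_b$.
\item[(iii)] For $\tau=\tau^\sigma$, every $A_{ab}$, and hence every coefficient in \eqref{expansion}, is a polynomial over $\mathbb Q$ in the constants $(\Rb_k)_i$, $\mu^\alg_{kl}$ and the finitely many functions
\[
\zeta_i(\vb),\quad\wp_{ij}(\vb),\quad\wp_{1ij}(\vb),\qquad 1\le i,j\le g .
\]
\item[(iv)] Let $X$ be an $(n,s)$-curve $P(x,y)=0$, with the classical choice of $\xi,\ub,\varkappa$ recalled in subsection 3.3. Then these constants are polynomials over $\mathbb Q$ in the coefficients of $P$, and the resulting polynomial for $A_{ab}$ is homogeneous of weight $a+b+1$.
\end{enumerate}
\end{theorem}

This comprises the formulae of \cite[\S3.1]{EH} together with Proposition 3.1, Corollary 3.2 and Theorem 4.2 of that paper. The last of these is the reduction to finitely many Kleinian symbols. It is stated there in the hyperelliptic setting, following calculations in genus two. Part (iii) proves it for every curve.

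\begin{remark}
In \cite{EH} the indices of $\mu$ start from $0$, and $Q_{kl}$ denotes our $-\mu_{kl}$. Our $\eb$ is the vector used in the introduction of \cite{EH}, and is the negative of the one in its \S3.1. The linear exponent in \eqref{gauge} below appears there with the opposite sign, and is then discarded.
\end{remark}

In \cite{EH}, part (i) is reached by constructing the Baker--Akhiezer function and comparing it with Sato's formula. The proof in \cite{N2} starts from Krichever's theorem and uses Sato's correspondence between wave operators and subspaces. A third route passes from the prime form and Fay's determinantal identity to the bilinear equations (see \cite{Fay,EO}), and from these to the Giambelli relations \cite{Sh,NOS}. The reduction of higher $\wp$-functions is usually a separate matter, handled one family of curves at a time by expanding Klein's formula \cite{BEL,EEG,Be}.

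All of these steps can be omitted. Beyond the textbook facts listed at the start of sections 2 and 3, the proof below rests on three short arguments:
\begin{itemize}
\item a skew-symmetric function of $N$ variables which lies, in each variable, in a fixed $N$-dimensional space is a determinant (Proposition \ref{criterion});
\item one explicit function on $X$ is single-valued (Proposition \ref{curve});
\item three explicit families span the binary forms that vanish on the diagonal (Proposition \ref{three}).
\end{itemize}

The first two use a classical device, familiar from the addition formulae of Frobenius and Stickelberger \cite{FS} and Fay \cite[Ch.~II]{Fay}. The determinantal form of a $\tau$-function at $\tb=\sum[\xi_i]$ is also well known \cite{MP,NZ}, as is \eqref{generating} for a general $\tau$-function (see \cite{Sh}). Here the determinant is obtained first, and it identifies the $\tau$-function and its coefficients at the same time. The closest antecedent we know of for the third argument is the form of the KP hierarchy due to Dubrovin and Natanzon (\cite{DN}; see \cite[\S3.2]{NZ}). That expresses all derivatives of $\log\tau$ through the $\partial_1^r\partial_k\log\tau$, whose order is unbounded. Proposition \ref{three} uses derivatives of order at most three, and this is what gives finiteness in (iii).

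Section 2 contains the algebra, which holds for any point of the big cell. Theorem \ref{main} is proved in section 3. In section 4 we return to the two examples of \cite{EH}.

\section{Background. $\tau$-functions on the big cell}

We use the following facts about Schur functions \cite[Ch.~I]{Mac}. If $t_k$ has weight $k$, the $s_\lambda(\tb)$ with $|\lambda|=m$ form a basis of the polynomials of weight $m$. They satisfy $s_\lambda(\tilde\partial)s_\nu|_{\tb=\mathbf0}=\delta_{\lambda\nu}$, where $\tilde\partial=(\partial_{t_1},\frac12\partial_{t_2},\dots)$. For $\ell(\lambda)\le N$,
\begin{equation}\label{bialt}
s_\lambda([\xi_1]+\dots+[\xi_N])=
\frac{\det(\xi_i^{\lambda_j-j+1})_{i,j=1}^N}{\det(\xi_i^{1-j})_{i,j=1}^N},
\end{equation}
and the left side vanishes for $\ell(\lambda)>N$. Lastly,
\begin{equation}\label{hooks}
\exp\sum_kt_k(\xi^k-\eta^k)=1+(\xi-\eta)\sum_{a,b\ge0}(-1)^bs_{(a|b)}(\tb)\,\xi^a\eta^b .
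\end{equation}
Indeed, the left side is $\sum s_{(a)}s_{(1^b)}\xi^a(-\eta)^b$. For $(a,b)\ne(0,0)$, Pieri's rule gives $s_{(a)}s_{(1^b)}=s_{(a-1|b)}+s_{(a|b-1)}$, where a term with a negative index is omitted.

\subsection{Affine and Pl\"ucker coordinates}

Write $\co{\xi^m}f$ for the coefficient of $\xi^m$ in $f$. A subspace $W\subset\mathbb C((\xi))$ lies in the \emph{big cell} if it has a basis, necessarily unique, of the form
\begin{equation}\label{basis}
w_b=\xi^{-b}+\sum_{a\ge0}A_{ab}\,\xi^{a+1},\qquad b=0,1,2,\dots
\end{equation}
By elimination, it is enough that $W$ have a basis with leading terms $1,\xi^{-1},\xi^{-2},\dots$. Hence multiplication by a series $1+O(\xi)$ preserves the big cell. The $A_{ab}$ are the \emph{affine coordinates} of $W$. Its Pl\"ucker coordinates and its $\tau$-function, as defined by Sato \cite{Sa}, are
\begin{equation}\label{plucker}
\pi_\lambda(W)=\det\big(\co{\xi^{\lambda_i-i+1}}w_{j-1}\big)_{i,j=1}^N,\qquad
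\tau_W(\tb)=\sum_\lambda\pi_\lambda(W)s_\lambda(\tb),
\end{equation}
with any $N\ge\ell(\lambda)$.

\begin{remark}
In \cite{EH}, $\tau_W$ is introduced as the determinant of the projection of $e^{\sum t_k\xi^{-k}}W$ to the span of $1,\xi^{-1},\dots$. This map has matrix entries $\sum_m h_{m+i-1}(\tb)\co{\xi^m}w_{j-1}$, where $h_k=s_{(k)}$ for $k\ge0$ and $h_k=0$ for $k<0$. Since $s_\lambda=\det(h_{\lambda_j-j+i})$, the Cauchy--Binet expansion of that determinant is \eqref{plucker}.
\end{remark}

\begin{proposition}\label{giambelli}
Formulae \eqref{expansion} and \eqref{generating} hold for $\tau=\tau_W$.
\end{proposition}

\begin{proof}
Let $\lambda=(a_1,\dots,a_r|b_1,\dots,b_r)$, and label the columns in \eqref{plucker} by $b=0,\dots,N-1$. For $i\le r$, row $i$ is $(A_{a_ib})_b$. For $i>r$, it is the unit vector with $1$ in column $i-1-\lambda_i$. These column labels increase with $i$ and are complementary to $b_1>\dots>b_r$ \cite[I, (1.7)]{Mac}. Move the columns $b_1,\dots,b_r$ to the front, in this order. The permutation has $\sum b_j$ inversions, and the matrix becomes block triangular with diagonal blocks $(A_{a_ib_j})$ and the identity. This gives \eqref{expansion}.

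Now replace $\tb$ by $\tilde\partial$ in \eqref{hooks}, apply both sides to $\tau_W$, and set $\tb=\mathbf0$. By Taylor's formula the left side gives $\tau_W([\xi]-[\eta])$. Since $(-1)^b\pi_{(a|b)}=A_{ab}$, we obtain \eqref{generating}.
\end{proof}

\subsection{Recognizing a $\tau$-function}

\begin{proposition}\label{criterion}
Let $W$ lie in the big cell. Let $\tau(\tb)$ be a power series with $\tau(\mathbf0)=1$ such that each $\tau([\xi_1]+\dots+[\xi_N])$ converges near the origin. Suppose that for every $N\ge1$ and all small nonzero $\xi_2,\dots,\xi_N$,
\begin{equation}\label{member}
\prod_{j=2}^N\Big(1-\frac{\xi_j}{\xi}\Big)\;\tau([\xi]+[\xi_2]+\dots+[\xi_N])\in W .
\end{equation}
Then $\tau=\tau_W$.
\end{proposition}

\begin{proof}
Consider the two Laurent series
\[
\Phi=\det(\xi_i^{1-j})_{i,j=1}^N\;\tau([\xi_1]+\dots+[\xi_N]),\qquad
\Psi=\det\big(w_{j-1}(\xi_i)\big)_{i,j=1}^N .
\]
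Both are skew-symmetric, and all their exponents are at least $1-N$. Since $\det(\xi_i^{1-j})=\prod_{i<j}(\xi_j^{-1}-\xi_i^{-1})$, hypothesis \eqref{member} says that $\Phi$, as a function of $\xi_1$, is a combination of $w_0,\dots,w_{N-1}$. Thus
\[
\co{\xi_i^{a+1}}\Phi=\sum_{b=0}^{N-1}A_{ab}\,\co{\xi_i^{-b}}\Phi\qquad(a\ge0)
\]
for $i=1$, and by skew-symmetry for all $i$. The same relations hold for $\Psi$.

Applied to one variable after another, these relations express every coefficient through those of monomials with all exponents in $\{0,-1,\dots,1-N\}$. In a skew-symmetric series the $N$ exponents of a monomial are distinct, so the only such monomials are the permutations of $\xi_1^0\xi_2^{-1}\cdots\xi_N^{1-N}$. This monomial has coefficient $1$ in both series. Hence $\Phi=\Psi$.

For $\ell(\lambda)\le N$, compare the coefficients of $\prod_i\xi_i^{\lambda_i-i+1}$. In $\Phi$, by \eqref{bialt}, it is the coefficient of $s_\lambda$ in $\tau$. In $\Psi$ it is $\pi_\lambda(W)$.
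\end{proof}

\subsection{Reduction to derivatives of order at most three}

Put $F_{k_1\dots k_r}=\partial_{t_{k_1}}\cdots\partial_{t_{k_r}}\log\tau_W|_{\tb=\mathbf0}$. Give this quantity weight $k_1+\dots+k_r$, and give $A_{ab}$ weight $a+b+1$.

\begin{proposition}\label{three}
Each $A_{ab}$ is a polynomial over $\mathbb Q$ in the $F_k$, $F_{kl}$ and $F_{1kl}$. The polynomial is homogeneous of weight $a+b+1$ and independent of $W$.
\end{proposition}

\begin{proof}
We use induction on $m=a+b+1$. By \eqref{expansion}, the part of $\log\tau_W$ of weight $m$ in $\tb$ is
\[
\sum_{a+b+1=m}(-1)^bA_{ab}\,s_{(a|b)}(\tb)+\cdots ,
\]
where each omitted term contains a product of two or more affine coordinates of total weight $m$. The induction hypothesis applies to these factors.

Put $d_k=\xi^k-\eta^k$. On the binary forms of degree $m$ that vanish on the diagonal $\xi=\eta$, define a linear functional $L$ by $L(d_1\xi^a\eta^b)=A_{ab}$. Differentiating \eqref{hooks} at $\tb=\mathbf0$ shows that
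\[
F_{k_1\dots k_r}=L(d_{k_1}\cdots d_{k_r})+\cdots\qquad(k_1+\dots+k_r=m),
\]
with omitted terms of the same kind. It therefore suffices to show that these forms are spanned over $\mathbb Q$ by
\[
d_m,\qquad d_kd_l\quad(k+l=m),\qquad d_1d_kd_l\quad(k+l=m-1).
\]

We may treat symmetric and skew-symmetric forms separately. Modulo the forms
\[
d_kd_l=(\xi^m+\eta^m)-(\xi^k\eta^l+\xi^l\eta^k),
\]
a symmetric form is a multiple of $\xi^m+\eta^m$, and the multiple is zero if the form vanishes on the diagonal. A skew-symmetric form is $d_1f$, with $f$ symmetric of degree $m-1$. The symmetric form $d_m/d_1$ equals $m\xi^{m-1}$ on the diagonal, so after subtracting a multiple of it we may assume that $f$ vanishes there. By the symmetric case, $f$ is then a combination of the $d_kd_l$ with $k+l=m-1$ (and $f=0$ if $m=1$).
\end{proof}

\section{Algebraic curves}

Besides the Riemann--Roch theorem, we use three classical facts \cite{FK,Fay}.
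\begin{enumerate}
\item[(a)] For $\mathbf m,\mathbf n\in\mathbb Z^g$,
$\theta(\mathbf z+\mathbf m+\mathbf T\mathbf n)=e^{-\pi\imath\,\mathbf n^T\mathbf T\mathbf n-2\pi\imath\,\mathbf n^T\mathbf z}\,\theta(\mathbf z)$.
\item[(b)] (Riemann) The multivalued function $\theta(\eb-\Ab(p))$ has zero divisor $\DD$.
\item[(c)] The bi-differential $\Omega$ is symmetric and holomorphic off the diagonal. Its periods in $p$ are $0$ over $\mathfrak a_i$ and $2\pi\imath\,\omega_i(q)$ over $\mathfrak b_i$.
\end{enumerate}

\subsection{The $\tau$-function of a curve}

Since $\theta(\eb)\ne0$, fact (b) shows that $p_\infty\notin\DD$. As $\DD$ is non-special, $H^0(\DD)=\mathbb C$ and $\dim H^0(\DD+bp_\infty)=b+1$ for $b\ge0$. So $w$ lies in the big cell, and its first basis vector is $w_0=1$.

\begin{proposition}\label{curve}
Let $c(\tb)=\sum c_kt_k$ be a linear form such that $c([\xi])$ converges near $0$. Then $\tau=e^{c}\,\tau^\theta$ is the $\tau$-function of $W=\tau([\xi])\,w$.
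\end{proposition}

\begin{proof}
We verify \eqref{member}. Take a small coordinate disc about $p_\infty$, disjoint from the cycles, and points $q_2,\dots,q_N$ in it with nonzero coordinates $\xi_2,\dots,\xi_N$. Integrating within the disc, put $\Pi_j(p)=\int_{q=p_\infty}^{q_j}\Omega(p,q)$. This differential is holomorphic away from the path of integration, and by \eqref{local} it continues throughout the disc as
\[
\Pi_j=\Big(\frac1{\xi-\xi_j}-\frac1\xi+\sum_{k,l}\mu_{kl}\,\xi^{k-1}\frac{\xi_j^l}{l}\Big)\dd\xi .
\]
Hence $E_j(p)=\exp\int^p\Pi_j$ is a multivalued meromorphic function whose only pole is $p_\infty$. With a suitable constant of integration, it is given in the disc by
\begin{equation}\label{E}
E_j=\Big(1-\frac{\xi_j}{\xi}\Big)\exp\sum_{k,l}\mu_{kl}\frac{\xi^k}{k}\frac{\xi_j^l}{l}.
\end{equation}
Consider
\begin{equation}\label{f}
f(p)=\frac{\theta\big(\eb-\Ab(p)-\sum_j\Ab(q_j)\big)}{\theta\big(\eb-\Ab(p)\big)}\;\prod_{j=2}^NE_j(p).
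\end{equation}
Neither factor changes around $\mathfrak a_i$. Around $\mathfrak b_i$, the product is multiplied by $\exp(2\pi\imath\sum_j\Ab_i(q_j))$, by (c), and the theta quotient by the reciprocal of this number, by (a). So $f$ is single-valued, and $f\in w$ by (b).

In the disc, $-\Ab(p)=\sum_k\Ub_k\xi^k/k$. With $\tb=[\xi_2]+\dots+[\xi_N]$, equations \eqref{tautheta} and \eqref{E} therefore give
\[
\prod_{j=2}^N\Big(1-\frac{\xi_j}{\xi}\Big)\,\frac{\tau([\xi]+\tb)}{\tau([\xi])}
=e^{c(\tb)+\frac12\sum\mu_{kl}t_kt_l}\,f .
\]
The exponential does not depend on $\xi$. Thus \eqref{member} holds, and Proposition \ref{criterion} applies.
\end{proof}

\subsection{$\theta$- and $\sigma$-function formulae for the coefficients}

\begin{proof}[Proof of Theorem \ref{main}, parts (i)--(iii)]
(i) Substitution of \eqref{sigma} and \eqref{Rmu} in \eqref{tausigma} gives
\begin{equation}\label{gauge}
\tau^\sigma(\tb)=\exp\Big(\sum_k\vb^T\varkappa\Rb_k\,t_k\Big)\,\tau^\theta(\tb).
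\end{equation}
The series $\sum\Rb_k\xi^k/k=-\int_{p_\infty}^p\ub$ converges, so Proposition \ref{curve} covers $\tau^\sigma$ as well as $\tau^\theta$. If instead we define $c$ by $c([\xi])=-\log\tau^\theta([\xi])$, then $W=w$, and the proposition gives $\tau_w=e^c\tau^\theta$. In all three cases \eqref{expansion} and \eqref{generating} follow from Proposition \ref{giambelli}.

(ii) We have $A_{a0}=0$ because $w_0=1$. For $b\ge1$, use \eqref{member} for $\tau^\theta$, taking $\xi_2,\dots,\xi_{b+1}$ to be the $b$-th roots of a small number $\varepsilon$. Then $\tb=\sum_j[\xi_j]$ has $t_{mb}=\varepsilon^m/m$ and all other entries zero, and
\[
(1-\varepsilon\xi^{-b})\,\frac{\tau^\theta([\xi]+\tb)}{\tau^\theta([\xi])}\in H^0(\DD+bp_\infty).
\]
Differentiating at $\varepsilon=0$ shows that $\xi^{-b}-(\partial_{t_b}\log\tau^\theta)([\xi])$ belongs to $w$. With its constant term removed, this is the basis vector $w_b$. By \eqref{tautheta}, that statement is \eqref{affinew}.

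(iii) Since $\Rb_1=(1,0,\dots,0)^T$, the logarithmic derivatives of \eqref{tausigma} at the origin are
\begin{equation}\label{F}
\begin{gathered}
F_k=\sum_i(\Rb_k)_i\,\zeta_i,\qquad
F_{kl}=\mu^\alg_{kl}-\sum_{i,j}(\Rb_k)_i(\Rb_l)_j\,\wp_{ij},\\
F_{1kl}=-\sum_{i,j}(\Rb_k)_i(\Rb_l)_j\,\wp_{1ij}.
\end{gathered}
\end{equation}
Substitute these in Proposition \ref{three}.
\end{proof}

The $\sigma$-function is often defined with a theta characteristic. This only translates $\eb$ and changes the linear form $c$, so the same proof applies.

\subsection{Planar models}

Let $n,s\ge2$ be coprime. An $(n,s)$-curve is the completion, by one point $p_\infty$, of a non-singular affine curve
\begin{equation}\label{P}
P(x,y)=y^n-x^s-\sum_{ni+sj<ns}\beta_{ij}x^iy^j=0 .
\end{equation}
Its genus is $\frac12(n-1)(s-1)$, and the non-gaps at $p_\infty$ are the numbers $ni+sj$ with $i,j\ge0$. The weights of $x$, $y$, $\beta_{ij}$ and $\xi$ are $n$, $s$, $ns-ni-sj$ and $-1$. Each index $i$ of a Kleinian function contributes $n_i$ to its weight.

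The classical $\sigma$-function is defined by the following choices (\cite{Ba}; see \cite[\S3]{N1}). The parameter satisfies $x=\xi^{-n}$ and $y=\xi^{-s}Y(\xi)$ with $Y(0)=1$. The differentials are $u_i=\phi_i\,\dd x/P_y$, where $\phi_i$ is the monomial in $x,y$ of weight $2g-1-n_i$. The matrix $\varkappa$ is such that, for $p=(x,y)$ and $q=(x',y')$,
\begin{equation}\label{klein}
\Omega^\alg(p,q)=\frac{\mathcal F(p,q)}{(x-x')^2}\,\frac{\dd x}{P_y(p)}\,\frac{\dd x'}{P_y(q)},
\end{equation}
with $\mathcal F\in\mathbb Q[\beta][x,y,x',y']$ homogeneous of weight $2s(n-1)$.

\begin{proof}[Proof of Theorem \ref{main}, part (iv)]
The equation $Y^n=1+\sum\beta_{ij}\xi^{ns-ni-sj}Y^j$ determines the coefficients of $Y$ one after another, with division only by $n$. Hence $Y\in\mathbb Q[\beta][[\xi]]$ is homogeneous of weight $0$. It follows that $\dd x/P_y=-G(\xi)\dd\xi$, where $G=\xi^{2g-2}+\cdots$ is a homogeneous element of the same ring. Multiplying by $\phi_i$, we find that $(\Rb_k)_i\in\mathbb Q[\beta]$ has weight $k-n_i$.

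Next, \eqref{klein} reads
\[
(\xi^n-\eta^n)^2\sum_{k,l}\mu^\alg_{kl}\xi^{k-1}\eta^{l-1}
=(\xi\eta)^{2n}\mathcal F\,G(\xi)G(\eta)-\Big(\frac{\xi^n-\eta^n}{\xi-\eta}\Big)^2 .
\]
The right side has coefficients in $\mathbb Q[\beta]$ and weight $2-2n$. Dividing, in each total degree, by the monic polynomial $(\xi^n-\eta^n)^2$ shows that $\mu^\alg_{kl}\in\mathbb Q[\beta]$ has weight $k+l$. The expressions \eqref{F} therefore have weights $k$, $k+l$ and $k+l+1$, and the homogeneity of $A_{ab}$ follows from Proposition \ref{three}.
\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{remark}
The polynomial $\mathcal F$ serves only to specify which $\sigma$-function is meant. A $\sigma$-function with property (iv) can be obtained without constructing it. Normalize $\ub$ by $(\Rb_{n_j})_i=\delta_{ij}$ and take $\varkappa_{ij}=\mu_{n_in_j}$, so that $\mu^\alg_{kl}=0$ when $k$ and $l$ are both gaps. For a non-gap $k>0$, take a monomial $f=x^iy^j=\sum_{m\le k}f_m\xi^{-m}$ with $f_k=1$. Its coefficient $f_m\in\mathbb Q[\beta]$ has weight $k-m$. The residue theorem, applied to $f\ub$ and to $f(q)\Omega^\alg(p,q)$, gives
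\[
\sum_{m=1}^kf_m\Rb_m=0,\qquad \sum_{m=1}^kf_m\,\mu^\alg_{ml}=-l\,f_{-l}\quad(l\ge1).
\]
Induction on $k$, and on $k+l$ using symmetry, now shows that all the constants lie in $\mathbb Q[\beta]$ and have the stated weights.
\end{remark}

\section{Examples and applications}

\subsection{Relations between $\wp$-functions}

\begin{corollary}
For every curve, each $\wp_{i_1\dots i_r}$ is a polynomial over $\mathbb Q$ in the $\wp_{ij}$, the $\wp_{1ij}$ and the constants $(\Rb_k)_i$, $\mu^\alg_{kl}$.
\end{corollary}

\begin{proof}
Take $F_k$ as in \eqref{F}. By Proposition \ref{curve}, $e^{-\sum F_kt_k}\tau^\sigma$ is a $\tau$-function. Its first logarithmic derivatives at the origin vanish, and the higher ones are those of $\tau^\sigma$. By \eqref{expansion} and Proposition \ref{three}, all of them are polynomials in the $F_{kl}$ and $F_{1kl}$. For $r\ge3$, the derivatives of order $r$ in $t_{n_1},\dots,t_{n_g}$ are those of $\log\sigma$ along $\Rb_{n_1},\dots,\Rb_{n_g}$. These vectors form a unitriangular matrix, whose inverse is polynomial in its entries.
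\end{proof}

For the $\tau$-function used in this proof, $A_{00}=0$ and $A_{10}=-A_{01}=\frac12F_{11}$. So \eqref{expansion} gives $\pi_{(2,2)}=-\frac14F_{11}^2$. Since $s_{(2,2)}=\frac1{12}t_1^4+t_2^2-t_1t_3$, this is the KP equation
\begin{equation}\label{KP}
F_{1111}+6F_{11}^2+3F_{22}-4F_{13}=0 .
\end{equation}

\subsection{A hyperelliptic curve of genus two}

Let $y^2=\sum_{m=0}^5\alpha_mx^m$ with $\alpha_5=4$. This takes the form \eqref{P} when $y$ is rescaled by $2$. The classical choices are $u_1=x\,\dd x/y$, $u_2=\dd x/y$ and
\[
\Omega^\alg=\frac{2yy'+\sum_{m=0}^2(xx')^m\big(2\alpha_{2m}+\alpha_{2m+1}(x+x')\big)}{4(x-x')^2\,yy'}\,\dd x\,\dd x' .
\]
Expanding with $x=\xi^{-2}$, we find that the constants with an even index vanish, and that
\[
\Rb_3=\big(-\tfrac18\alpha_4,\,1\big)^T,\qquad
\mu^\alg_{11}=-\tfrac18\alpha_4,\qquad
\mu^\alg_{13}=\tfrac3{128}\alpha_4^2-\tfrac18\alpha_3 .
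\]
The first affine coordinates for $\tau^\sigma$ are
\[
A_{00}=\zeta_1,\qquad A_{10}=-A_{01}=\tfrac12\zeta_1^2-\tfrac12\wp_{11}-\tfrac1{16}\alpha_4 ,
\]
and \eqref{KP} becomes the classical relation
\[
\wp_{1111}=6\wp_{11}^2+4\wp_{12}+\alpha_4\wp_{11}+\tfrac12\alpha_3 .
\]

\subsection{A trigonal curve of genus three}

Let $y^3=x^4+\beta_3x^3+\beta_6x^2+\beta_9x+\beta_{12}$, with gaps $1,2,5$. Every coefficient has weight divisible by $3$, so by subsection 3.3 any constant $(\Rb_k)_i$ or $\mu^\alg_{kl}$ of another weight vanishes. Hence $\Rb_2=(0,1,0)^T$, $\Rb_3=0$ and $\mu^\alg_{11}=\mu^\alg_{13}=\mu^\alg_{22}=0$. We obtain
\[
A_{00}=\zeta_1,\qquad
A_{10}=\tfrac12(\zeta_2+\zeta_1^2-\wp_{11}),\qquad
A_{01}=\tfrac12(\zeta_2-\zeta_1^2+\wp_{11}),
\]
and \eqref{KP} becomes the Boussinesq relation
\[
\wp_{1111}=6\wp_{11}^2-3\wp_{22}.
\]
Both differential relations agree with those in \cite[\S4]{EH}.

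\begin{thebibliography}{99}

\bibitem{Ba} H.~F. Baker, \emph{Abel's Theorem and the Allied Theory}, Cambridge University Press, 1897.

\bibitem{Be} J. Bernatska, Abelian function fields on Jacobian varieties, arXiv:2412.05455.

\bibitem{BEL} V.~M. Buchstaber, V.~Z. Enolskii and D.~V. Leykin, Hyperelliptic Kleinian functions and applications, arXiv:solv-int/9603005.

\bibitem{DN} B.~A. Dubrovin and S.~M. Natanzon, Real theta-function solutions of the Kadomtsev--Petviashvili equation, \emph{Math. USSR Izv.} \textbf{32} (1989), 269--288.

\bibitem{EEG} J.~C. Eilbeck, V.~Z. Enolski and J. Gibbons, Sigma, tau and Abelian functions of algebraic curves, arXiv:1006.5219.

\bibitem{EH} V. Enolski and J. Harnad, Schur function expansions of KP tau functions associated to algebraic curves, arXiv:1012.3152.

\bibitem{EO} B. Eynard and S. Oukassi, Hirota, Fay and geometry, arXiv:2401.08317.

\bibitem{FK} H.~M. Farkas and I. Kra, \emph{Riemann Surfaces}, 2nd ed., Springer, 1992.

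\bibitem{Fay} J.~D. Fay, \emph{Theta Functions on Riemann Surfaces}, Lecture Notes in Math. 352, Springer, 1973.

\bibitem{FS} G. Frobenius and L. Stickelberger, Zur Theorie der elliptischen Functionen, \emph{J. Reine Angew. Math.} \textbf{83} (1877), 175--179.

\bibitem{IM} A.~R. Its and V.~B. Matveev, Schr\"odinger operators with finite-gap spectrum and $N$-soliton solutions of the Korteweg--de Vries equation, \emph{Theoret. Math. Phys.} \textbf{23} (1975), 343--355.

\bibitem{Kr} I.~M. Krichever, Methods of algebraic geometry in the theory of non-linear equations, \emph{Russian Math. Surveys} \textbf{32}:6 (1977), 185--213.

\bibitem{Mac} I.~G. Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{MP} J.~M. Mu\~noz Porras and F.~J. Plaza Mart\'{\i}n, Equations of the moduli of pointed curves in the infinite Grassmannian, arXiv:alg-geom/9711022.

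\bibitem{N1} A. Nakayashiki, On algebraic expressions of sigma functions for $(n,s)$ curves, arXiv:0803.2083.

\bibitem{N2} A. Nakayashiki, Sigma function as a tau function, \emph{Int. Math. Res. Not.} (2010), no.~3, 373--394; arXiv:0904.0846.

\bibitem{NOS} A. Nakayashiki, S. Okada and Y. Shigyo, On the expansion coefficients of KP tau function, arXiv:1704.03659.

\bibitem{NZ} S.~M. Natanzon and A.~V. Zabrodin, Formal solution to the KP hierarchy, arXiv:1509.04472.

\bibitem{Sa} M. Sato, Soliton equations as dynamical systems on infinite dimensional Grassmann manifolds, \emph{RIMS K\^oky\^uroku} \textbf{439} (1981), 30--46.

\bibitem{SW} G. Segal and G. Wilson, Loop groups and equations of KdV type, \emph{Publ. Math. IH\'ES} \textbf{61} (1985), 5--65.

\bibitem{Sh} Y. Shigyo, Giambelli type formulae in the BKP hierarchy, arXiv:1503.07977.

\end{thebibliography}
\end{document}
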